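# Robust Finite-time Stabilization of Linear Systems with the Fewest Quantization Seeds and Nearly Minimal Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines what a static feedback with a finite static state quantizer can achieve for a linear time-invariant (LTI) system under bounded matched perturbations. For a given finite set of control values, the benchmark is the best settling time guaranteed by any causal controller with values in their convex hull. Whenever this time tends to zero at the origin, a static quantizer with one seed per value stabilizes the whole domain available to such controllers, and its settling time exceeds the benchmark by an arbitrarily small margin. The margin cannot be removed in general. The stabilization is global exactly when the system matrix has no eigenvalue with positive real part. The minimal number of seeds is also found. It is $m+1$ if all $m$ inputs are perturbed, and one plus the largest geometric multiplicity of an eigenvalue if none is.

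## 1 Introduction

A finite static quantizer splits the state space into finitely many fixed cells and reports only the cell that contains the state. With a linear feedback, such information generally gives only practical stability [3]. The classical remedies use infinitely many cells [4] or cells that move with time [5].

Zhou, Polyakov and Zheng [1] obtained robust finite-time stabilization with a finite static quantizer by means of generalized homogeneity. Their Theorem 3 is global when a certain homogenizing gain $K_0$ vanishes, which forces the system matrix to be nilpotent, and is local otherwise. The seeds form a sufficiently fine net on a sphere in $\mathbb R^n$, and the perturbations must be sufficiently small. The later work [2] treats nonlinear homogeneous systems, but with countably many seeds.

Relay control is closely related, since a relay acts as a finite quantizer. Two-valued finite-time controllers for integrator chains are well known [6]. Hetel, Fridman and Floquet [7] stabilize LTI systems locally by selecting, from a finite set, the value that best decreases a Lyapunov function. Polyakov and Hetel [8] combine this rule with implicit Lyapunov functions and give sufficient conditions for local and global robust finite-time stabilization. Thus the possibility of finite-time stabilization with few values is not new. To our knowledge, the largest domain, the best settling time and the least number of values have not been determined.

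Without quantization, bounded finite-time feedbacks, including global ones, are provided by the controllability function method [9], [10]. Recent designs use optimal control for integrator chains [11] or time-varying gains on bounded sets [12]. Ancona and Bressan [13] construct nearly time-optimal feedbacks for unperturbed nonlinear systems. Their Carathéodory solutions reach a small neighbourhood of the origin from a bounded set. The exactly time-optimal feedback may have non-optimal Filippov solutions [14], [15].

In this paper, the main theorem of [1] is improved in four respects.

- **Domain.** The closed loop attracts every state that any controller with the same input constraint can attract. This is all of $\mathbb R^n$ precisely when no eigenvalue has positive real part (Theorem 1).
- **Time.** The worst-case settling time is at most $T_*+\omega(T_*)$, where $T_*$ is the optimal guaranteed time and $\omega\in\mathcal K$ is arbitrary (Theorem 1). The choice $\omega=0$ is impossible in general (Proposition 3).
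- **Perturbations.** No smallness is required. For perturbations proportional to the control set, the exact threshold is reached (Proposition 1).
- **Seeds.** Their minimal number is computed exactly and never exceeds $m+1$ (Theorem 2).

We use the selection rule of [7], [8] and the idea of [9] to define a Lyapunov function implicitly by nested sets. The sets are stable bridges of a differential game [16], and Minkowski combinations of such bridges appear in [17]. The main step here is a smoothing of the optimal bridges that keeps the whole domain and loses almost no time.

Section 2 states the problem, and Section 3 studies the optimal guaranteed time. Section 4 contains the main results. Section 5 revisits the example of [1].

### Notations

$|\cdot|$: Euclidean norm and induced matrix norm; $\mathbb B$: closed unit ball; $\operatorname{co}$: convex hull; $\mathcal K$: continuous strictly increasing functions $\mathbb R_+\to\mathbb R_+$ vanishing at zero; $H_T$: partial derivative of $H$ with respect to $T$. Sums of sets are Minkowski sums.

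## 2 Problem formulation

Consider the system
$$\dot x=Ax+B\big(u+\gamma(t,x)\big),\qquad x(0)=x_0\in\mathbb R^n,\quad u\in\mathbb R^m, \tag{1}$$
where $(A,B)$ is controllable and $\operatorname{rank}B=m$. The unknown measurable perturbation $\gamma$ takes values in a compact convex set $\Gamma\subset\mathbb R^m$ containing $0$. Mismatched perturbations are added in Corollary 1.

A *finite static quantizer* consists of a partition of $\mathbb R^n$ into measurable cells $\mathcal D_1,\dots,\mathcal D_N$ and seeds $q_i\in\mathcal D_i$, with $\mathfrak q(x)=q_i$ on $\mathcal D_i$. The feedback $u=\tilde u(\mathfrak q(x))$ takes the values $u_i=\tilde u(q_i)$. We write
$$\mathcal U=\{u_1,\dots,u_N\},\qquad U=\operatorname{co}\mathcal U .$$

Solutions are taken in the sense of Filippov [18]. Let $F(x)$ be the convex hull of those $u_i$ for which $\mathcal D_i$ meets every neighbourhood of $x$ in a set of positive measure. The map $F$ has nonempty values and a closed graph. Every closed-loop solution satisfies
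$$\dot x\in Ax+BF(x)+B\Gamma . \tag{2}$$
Conversely, by measurable selection, every solution of (2) is a Filippov solution for some $\gamma=\gamma(t)$.

The *settling time* $T_{\mathfrak q}(x_0)\in[0,\infty]$ is the infimum of all $T>0$ such that every solution of (2) from $x_0$ vanishes on $[T,\infty)$. Let $\rho(x_0)$ be the supremum of $|x(t)|$ over these solutions and all $t\ge0$. The closed loop is *uniformly finite-time stable* on a neighbourhood of the origin if $T_{\mathfrak q}$ and $\rho$ are locally bounded there and $\rho(x_0)\to0$ as $x_0\to0$.

The aim is to make this neighbourhood as large as possible, and $T_{\mathfrak q}$ and $N$ as small as possible.

## 3 Preliminary

### 3.1 The optimal guaranteed settling time

Fix $\mathcal U$. The following class of controllers allows memory, exact state measurements and even measurement of the current perturbation.

**Definition 1.** A *causal controller* is a nonempty set $\Pi$ of pairs of measurable functions $(u,\gamma):\mathbb R_+\to U\times\Gamma$ with the following property. If $(u,\gamma)\in\Pi$, $\tau\ge0$, and a measurable $\gamma':\mathbb R_+\to\Gamma$ equals $\gamma$ on $[0,\tau)$, then $(u',\gamma')\in\Pi$ for some $u'$ equal to $u$ on $[0,\tau)$.

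Taking $\tau=0$ shows that every perturbation occurs in some pair. For $T>0$, let $K(T)$ be the set of $x_0$ for which some causal controller gives $x(t)=0$ for all $t\ge T$ and all its pairs. These sets increase with $T$. Define
$$T_*(x)=\inf\{T>0:x\in K(T)\},\qquad \mathcal R=\{x:T_*(x)<\infty\}.$$
If $\Gamma=\{0\}$ and $0\in U$, these are the usual minimum time function and null controllable region.

For a quantized feedback with values in $U$ and a given $x_0$, the pairs $(u,\gamma)$ whose trajectory satisfies $u(t)\in F(x(t))$ almost everywhere form a causal controller. Indeed, Filippov solutions can be continued from any time under any measurable $\gamma(t)$. Hence
$$T_*\le T_{\mathfrak q}\quad\text{on }\mathbb R^n. \tag{3}$$

**Assumption 1.** Every $K(T)$, $T>0$, is a neighbourhood of $0$. Equivalently, $T_*(0)=0$ and $T_*$ is continuous at $0$.

By (3), this assumption is necessary for any feedback whose settling time vanishes and is continuous at the origin.

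Introduce
$$h(T,p)=\sup_{x\in K(T)}p^\top x,\qquad b(p)=-\min_{u\in \mathcal U}p^\top Bu-\max_{\gamma\in\Gamma}p^\top B\gamma .$$
The function $b$ is continuous and positively homogeneous.

**Lemma 1.** *Under Assumption 1, the function $h$ is finite and continuous on $(0,\infty)\times\mathbb R^n$, and $K(T)$ shrinks to $\{0\}$ as $T\to0$. For $T,\tau>0$ and $p\ne0$,*
$$h(T+\tau,p)\le h(T,e^{-\tau A^\top}p)+\int_0^\tau b(e^{-sA^\top}p)\,ds, \tag{4}$$
$$h(T+\tau,p)\ge h(T,p)+h(\tau,e^{-TA^\top}p)>h(T,p). \tag{5}$$

**Proof.** Each $x_0\in K(T)$ has the form $-\int_0^Te^{-sA}B(u+\gamma)\,ds$. Thus $K(T)\subset cTe^{|A|T}\mathbb B$ for a constant $c$.

Let $x_0\in K(T+\tau)$ with controller $\Pi$, and put $p(s)=e^{-sA^\top}p$. Choose a measurable $\gamma(s)\in\Gamma$ maximizing $p(s)^\top B\gamma$, and a pair $(u,\gamma)\in\Pi$. Then
$$\tfrac{d}{ds}\,p(s)^\top x(s)=p(s)^\top B\big(u(s)+\gamma(s)\big)\ge-b(p(s)). \tag{6}$$
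Consider the pairs of $\Pi$ that agree with $(u,\gamma)$ on $[0,\tau)$. Their tails after time $\tau$ form a causal controller, so $x(\tau)\in K(T)$. Integrating (6) gives (4).

Next let $y\in K(T)$, $z\in K(\tau)$ and $x_0=y+e^{-TA}z$. The controller for $y$ brings $x_0$ to $z$ at time $T$, whatever the perturbation. Following it by the controller for $z$ gives a causal controller, so $x_0\in K(T+\tau)$. This proves the first inequality in (5). The second follows from Assumption 1.

Finally, $h(T,\cdot)$ is Lipschitz with constant $cTe^{|A|T}$. By (4) and (5), $h$ is also locally Lipschitz in $T$. $\square$

### 3.2 Verifying the assumption

For a subspace $M\subset\mathbb R^m$, we call $(A,BM)$ controllable if $\sum_jA^jBM=\mathbb R^n$.

**Proposition 1.**

1. *Let $M=\operatorname{span}\mathcal U$. If $-\Gamma$ lies in the interior of $U$ relative to $M$ and $(A,BM)$ is controllable, then Assumption 1 holds.*
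2. *Let $0\in U$ and $\Gamma=-\kappa U$. If $0\le\kappa<1$, then*
$$h(T,p)=(1-\kappa)\int_0^T\max_i\big(-p^\top e^{-sA}Bu_i\big)\,ds. \tag{7}$$
*If $\kappa\ge1$, then $\mathcal R\subset\{0\}$.*

**Proof.** 1) There is $r>0$ with $-\Gamma+r(\mathbb B\cap M)\subset U$. The controller $u=-\gamma+v(t)$, with $v(t)\in r(\mathbb B\cap M)$, is causal and cancels the perturbation. The minimum-energy control for $(A,BM)$ on $[0,T]$ is bounded and linear in $x_0$. Therefore
$$K(T)\supset r\,c_T\,\mathbb B, \tag{8}$$
where $c_T>0$ depends only on $T$, $A$, $B$ and $M$.

2) Here $b(p)=(1-\kappa)\max_i(-p^\top Bu_i)$. The computation (6) does not use Assumption 1. Integrating it up to $x(T)=0$ bounds $p^\top x_0$, for $x_0\in K(T)$, by the right side of (7). For $\kappa\ge1$ this bound is nonpositive for all $p$, so $x_0=0$. For $\kappa<1$ it is attained by $u=-\gamma+(1-\kappa)v(t)$, where $v(t)\in\mathcal U$ maximizes the integrand on $[0,T]$ and $v=0$ afterwards. $\square$

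Thus, when $0$ is interior to $U$ and $\Gamma=-\kappa U$, Assumption 1 holds for every $\kappa<1$, and stabilization is impossible for $\kappa\ge1$.

## 4 Main results

### 4.1 A smooth Lyapunov function close to the optimal time

Assumption 1 is in force in this subsection. The function $T_*$ need not be Lipschitz, so we regularize its sublevel sets. We first average them over a time window of growing length, and then add a small ball.

Let $\delta\in C^1(0,\infty)$ satisfy $\delta(0+)=0$ and $0<\delta'\le\frac12$. Writing $\delta=\delta(T)$, set
$$H(T,p)=\frac1\delta\int_{T-\delta}^Th(t,p)\,dt .$$
The function $H(T,\cdot)$ is finite and sublinear. It is therefore the support function of a compact convex set $C(T)$, and
$$K(T-\delta(T))\subset C(T)\subset\overline{\operatorname{co}}\,K(T).$$

**Lemma 2.** *The derivative $H_T$ exists and is continuous. There is a continuous $\sigma_0:(0,\infty)\to(0,\infty)$ such that, whenever $|p|=1$, $y\in C(T)$ and $p^\top y=H(T,p)$,*
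$$H_T(T,p)\ge\sigma_0(T),\qquad p^\top Ay+H_T(T,p)+\sigma_0(T)\le b(p). \tag{9}$$

**Proof.** Define the continuous functions
$$\Delta=\frac{h(T,p)-h(T-\delta,p)}{\delta},\qquad \sigma=\delta'(T)\,\frac{H(T,p)-h(T-\delta,p)}{\delta}.$$
Differentiation of $H$ gives $H_T=\Delta-\sigma$. By (5), we have $0<\sigma\le\Delta/2$, so $H_T\ge\sigma$. Take $\sigma_0(T)=\min_{|p|=1}\sigma(T,p)$.

Now fix $T,p,y$, and let $p_\tau=e^{\tau A^\top}p$. Applying (4) to $p_\tau$ gives
$$h(t+\tau,p_\tau)\le h(t,p)+\tau b(p)+o(\tau)\qquad(\tau\downarrow0),$$
where the remainder does not depend on $t$. Average over $t\in[T-\delta,T]$. Since $h$ is continuous, we obtain
$$H(T,p_\tau)+\tau\Delta\le H(T,p)+\tau b(p)+o(\tau).$$
On the other hand,
$$H(T,p_\tau)\ge p_\tau^\top y=H(T,p)+\tau\,p^\top Ay+o(\tau).$$
Hence $p^\top Ay+\Delta\le b(p)$. Since $\Delta=H_T+\sigma$, this proves (9). $\square$

The growth of the window creates the slack $\sigma_0$ in (9), which pays for the ball added next.

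**Proposition 2.** *For every $\omega\in\mathcal K$ there are an open convex set $\mathcal O\supset\mathcal R$ and a continuous positive definite function $V:\mathcal O\to\mathbb R_+$ with the following properties.*

1. *The sets $\{V\le T\}$ are compact and convex, and shrink to $\{0\}$ as $T\to0$.*
2. *$V\le T_*+\omega(T_*)$ on $\mathcal R$.*
3. *$V$ is $C^1$ on $\mathcal O\setminus\{0\}$, where it satisfies*
$$\nabla V^\top Ax+\min_{u\in\mathcal U}\nabla V^\top Bu+\max_{\gamma\in\Gamma}\nabla V^\top B\gamma\le-1. \tag{10}$$

**Proof.** *Construction.* Decreasing $\omega$ if necessary, assume $\omega(t)\le t$. Apply Lemma 2 with
$$\delta(T)=\tfrac12\int_0^Te^{-t}\min\{1,\omega(t/2)\}\,dt\le\tfrac12\,\omega(T/2).$$
Choose a positive $\varepsilon\in C^1(0,\infty)$ such that
$$\varepsilon(T)\le T,\qquad |\varepsilon'(T)|+|A|\,\varepsilon(T)\le\tfrac12\sigma_0(T). \tag{11}$$
To obtain it, take a smooth locally finite partition of unity $\{\chi_j\}_{j\ge1}$ on $(0,\infty)$ with compact supports. Put $\varepsilon=\sum_jc_j\chi_j$, with $c_j>0$ so small that $c_j\chi_j$ satisfies (11) with the right sides multiplied by $2^{-j}$.

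The set
$$\Omega(T)=C(T)+\varepsilon(T)\mathbb B$$
has support function $S(T,p)=H(T,p)+\varepsilon(T)|p|$. By (9) and (11), $S_T\ge\sigma_0/2>0$ for $|p|=1$. Hence $\Omega(T)\subset\operatorname{int}\Omega(T')$ for $T<T'$. These sets are neighbourhoods of $0$ and shrink to $\{0\}$ as $T\to0$. Their union $\mathcal O$ is open and convex.

Let
$$\varphi(T,x)=\max_{|p|=1}\big(p^\top x-S(T,p)\big).$$
This function is continuous and strictly decreasing in $T$, and $\varphi(0+,x)=|x|$. Moreover, $\varphi(T,x)\le0$ exactly when $x\in\Omega(T)$. So for each $x\in\mathcal O\setminus\{0\}$ it has a unique zero $T=V(x)$. Set $V(0)=0$. Then $\{V\le T\}=\Omega(T)$, which proves claim 1 and continuity at $0$.

*Smoothness.* On the open set where $x\notin C(T)$,
$$\varphi(T,x)=\operatorname{dist}(x,C(T))-\varepsilon(T).$$
There the maximizer is unique. It equals $p=(x-y)/|x-y|$, where $y$ is the point of $C(T)$ nearest to $x$, and it satisfies $p^\top y=H(T,p)$.

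By Danskin's theorem [19], a maximum over a compact set is $C^1$ in the parameters if the maximizer is unique and the function and its parameter derivatives are jointly continuous. Its derivatives are those of the function at the maximizer. Thus $\varphi$ is $C^1$ on this open set, with $\nabla_x\varphi=p$ and $\varphi_T=-S_T(T,p)<0$.

Every zero of $\varphi$ lies in this set, because $\varepsilon>0$. The implicit function theorem shows that $V$ is $C^1$ away from $0$, with
$$\nabla V(x)=\frac{p}{S_T(T,p)},\qquad x=y+\varepsilon(T)p,\qquad T=V(x). \tag{12}$$

*Decrease.* By (9), (11) and (12),
$$p^\top Ax+S_T\le p^\top Ay+H_T+|A|\varepsilon+\varepsilon'\le b(p). \tag{13}$$
Dividing by $S_T$ gives $\nabla V^\top Ax+1\le b(\nabla V)$, which is (10).

*Time estimate.* Let $x\in\mathcal R\setminus\{0\}$. Then $t=T_*(x)>0$ by Lemma 1. For $T=t+\omega(t)\le2t$ we have $\delta(T)\le\omega(t)/2$, so $T-\delta(T)>t$. Consequently $x\in K(T-\delta(T))\subset\Omega(T)$. This proves $\mathcal R\subset\mathcal O$ and claim 2. $\square$

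### 4.2 Finite-time stabilization on the largest domain

For $x\in\mathcal O\setminus\{0\}$, let
$$x\in\mathcal D_i\iff i\text{ is the smallest index minimizing }\nabla V(x)^\top Bu_i . \tag{14}$$
Discard the empty cells. Add the origin and $\mathbb R^n\setminus\mathcal O$ to one of the remaining cells. Choose any seeds $q_i\in\mathcal D_i$, and set $\tilde u(q_i)=u_i$. The cells are Borel sets.

**Theorem 1.** *Let $\mathcal U$ consist of $N$ values and satisfy Assumption 1. For any $\omega\in\mathcal K$, the quantizer (14) has at most $N$ seeds and the following properties.*

1. *The set $\mathcal R$ is open and convex, and the closed loop is uniformly finite-time stable on $\mathcal R$. No causal controller guarantees a finite settling time outside $\mathcal R$.*
2. *On $\mathcal R$,*
$$T_*\le T_{\mathfrak q}\le V\le T_*+\omega(T_*). \tag{15}$$
3. *$\mathcal R=\mathbb R^n$ if and only if every eigenvalue of $A$ has nonpositive real part.*

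*Conversely, if some quantized feedback with values in $\mathcal U$ has $T_{\mathfrak q}(0)=0$ and $T_{\mathfrak q}$ continuous at $0$, then Assumption 1 holds.*

**Proof.** Let $x\in\mathcal O\setminus\{0\}$. If $x$ lies in the closure of $\mathcal D_i$, then $u_i$ minimizes $\nabla V(x)^\top Bu$ over $U$, by continuity of $\nabla V$. Hence every element of $F(x)$ is a minimizer. By (10), every solution of (2) satisfies
$$\tfrac{d}{dt}V(x(t))\le-1$$
almost everywhere while it is in $\mathcal O\setminus\{0\}$.

A solution from $x_0\in\mathcal O\setminus\{0\}$ therefore stays in the compact set $\Omega(V(x_0))$ until it reaches $0$, and it reaches $0$ by time $V(x_0)$. No solution can leave the origin. Otherwise, on some interval $(t_0,t_1)$, the function $V(x(t))$ would be positive and decreasing, with limit $0$ at $t_0$.

Thus $T_{\mathfrak q}\le V$ on $\mathcal O$. Uniform finite-time stability on $\mathcal O$ follows from claim 1 of Proposition 2. By (3), we have $\mathcal O\subset\mathcal R$, so $\mathcal O=\mathcal R$. This proves claims 1 and 2. The converse statement also follows from (3).

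For claim 3, suppose that $w^*A=\lambda w^*$ with $w\ne0$ and $\operatorname{Re}\lambda>0$. Since $u$ and $\gamma$ are bounded,
$$\tfrac d{dt}|w^*x|\ge\operatorname{Re}\lambda\,|w^*x|-c$$
for a constant $c$. States with $|w^*x|>c/\operatorname{Re}\lambda$ are therefore outside $\mathcal R$.

Suppose instead that all eigenvalues have nonpositive real part. Choose $r>0$ with $r\mathbb B\subset K(1)$. By (5),
$$h(j+1,p)\ge h(j,p)+r\,|e^{-jA^\top}p|,\qquad j=1,2,\dots$$
All eigenvalues of $e^{-A^\top}$ have modulus at least one, so $e^{-jA^\top}p$ does not tend to $0$ for $p\ne0$. Hence $\sup_{x\in\mathcal R}p^\top x=\infty$ for every $p\neq0$. A convex set with this property is $\mathbb R^n$. $\square$

For example, $\omega(t)=\eta\,t/(1+t)$ makes both the absolute and the relative loss of time at most $\eta$ on the whole of $\mathcal R$.

Mismatched perturbations are tolerated under a condition of the same form as in [1, Corollary 1].

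**Corollary 1.** *In Theorem 1, add to the right side of (1) a locally bounded measurable term $g(t,x)$. Suppose that $\nabla V(x)^\top g(t,x)\le\theta$ for $x\in\mathcal R\setminus\{0\}$ and $t\ge0$, where $0\le\theta<1$. Then the closed loop remains uniformly finite-time stable on $\mathcal R$, with settling time at most $V/(1-\theta)$.*

**Proof.** Since $\nabla V$ is continuous, the inequality passes to the Filippov regularization of $g$. The preceding argument applies with $\dot V\le-(1-\theta)$. $\square$

In the case $K_0=0$ of [1], there is a linear dilation $\mathbf d(s)=e^{sG_{\mathbf d}}$, with $G_{\mathbf d}$ anti-Hurwitz, such that
$$A\mathbf d(s)=e^{-s}\mathbf d(s)A,\qquad \mathbf d(s)B=e^sB. \tag{16}$$
The construction can preserve this symmetry.

**Corollary 2.** *Let Assumption 1 and (16) hold, and let $0<\eta\le1$. Then $V$ can be chosen so that $V(\mathbf d(s)x)=e^sV(x)$ and $T_{\mathfrak q}\le(1+\eta)T_*$ on $\mathbb R^n$. Away from the origin the cells (14) are $\mathbf d$-invariant, so $\mathfrak q$ can be taken to be a homogeneous spherical quantizer in the sense of [1].*

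**Proof.** By (16), if $x(t)$ is a trajectory, so is $\mathbf d(s)x(e^{-s}t)$, with time-rescaled inputs. Hence $K(e^sT)=\mathbf d(s)K(T)$. Take $\delta(T)=\eta T/(1+\eta)$, so that $C(T)$ scales in the same way. Define
$$\Omega(T)=\mathbf d(\ln T)\big(C(1)+\varepsilon\mathbb B\big),\qquad \varepsilon=\frac{\sigma_0(1)}{2(|A|+|G_{\mathbf d}|)}.$$
Its support function is $S(T,p)=H(T,p)+\varepsilon|\mathbf d(\ln T)^\top p|$. For $|p|=1$,
$$S_T(1,p)=H_T(1,p)+\varepsilon\,p^\top G_{\mathbf d}p>0 .$$
By scaling, the sets are strictly nested, and they exhaust $\mathbb R^n$. They define a function $V$ of degree one through the equation
$$\operatorname{dist}\big(\mathbf d(-\ln T)x,\,C(1)\big)=\varepsilon .$$

Let $V(x)=1$, and write $x=y+\varepsilon p$ as in (12). The left side of this equation is $C^1$ near $(1,x)$, with derivatives $p$ in $x$ and $-p^\top G_{\mathbf d}x$ in $T$. The function $S(T,p)-p^\top\mathbf d(\ln T)x$ is nonnegative and vanishes at $T=1$, so $p^\top G_{\mathbf d}x=S_T(1,p)$. Thus (12) and (13) hold at $x$, with $\varepsilon'$ replaced by $\varepsilon\,p^\top G_{\mathbf d}p$.

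By (16), both $\nabla V^\top Ax$ and $\nabla V^\top B$ are invariant under $\mathbf d$. This gives (10) for all $x\ne0$ and the invariance of the cells. Finally, $\Omega(T)\supset K(T/(1+\eta))$ gives $V\le(1+\eta)T_*$. The proof of Theorem 1 now applies. $\square$

### 4.3 The minimal number of seeds

We now let the designer choose $\mathcal U$. Put $\ell=\dim\operatorname{span}\Gamma$, and let the columns of $L\in\mathbb R^{n\times\ell}$ be a basis of $B\operatorname{span}\Gamma$. Define
$$\nu=n-\min_{\lambda\in\mathbb C}\operatorname{rank}\,[\,\lambda I-A,\ L\,],\qquad N_*=1+\ell+\nu .$$

**Theorem 2.**

1. *If a quantized feedback makes (1) uniformly finite-time stable on some neighbourhood of the origin, then it has at least $N_*$ seeds.*
2. *Some set $\mathcal U$ of $N_*$ values satisfies Assumption 1. Thus $N_*$ seeds suffice for every $A$, and they give global stabilization if no eigenvalue of $A$ has positive real part.*
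3. *For any $A$ and any $R,T_0>0$, there is a design with $N_*$ seeds such that $T_{\mathfrak q}\le T_0$ on $R\mathbb B$.*

**Proof.** 1) Let $M=\operatorname{span}\mathcal U$. For each constant $\gamma\in\Gamma$, solutions starting near the origin eventually stay at $0$. Since $B$ is injective, this gives $-\gamma\in U$. Hence $\operatorname{span}\Gamma\subset M$ and $0\in U$. The latter implies $\dim M\le N-1$.

Suppose that $w^*(\lambda I-A)=0$ and $w^*BM=\{0\}$. For $\gamma=0$, closed-loop solutions satisfy $w^*x(t)=e^{\lambda t}w^*x_0$. They reach $0$ from all small $x_0$, so $w=0$.

Therefore, for every $\lambda$, the complex span of $BM$ and $\operatorname{Im}(\lambda I-A)$ is $\mathbb C^n$. Since $BM$ contains $\operatorname{Im}L$, this requires $\dim M-\ell\ge\nu$. Thus $N\ge N_*$.

2) For each eigenvalue $\lambda$, the quotient $\mathbb C^n/\operatorname{Im}[\lambda I-A,\ L]$ has dimension at most $\nu$. By the Hautus test, it is spanned by the columns of $B$, and hence by at most $\nu$ of them. So the condition
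$$\operatorname{rank}\,[\,\lambda I-A,\ L,\ BZ\,]=n$$
fails only on a proper algebraic subset of the matrices $Z\in\mathbb R^{m\times\nu}$. One real $Z$ therefore works for all eigenvalues.

For $M=\operatorname{span}\Gamma+\operatorname{Im}Z$, the pair $(A,BM)$ is controllable and $\dim M\le\ell+\nu$. Let $\mathcal U$ be the vertex set of a simplex in $M$ containing $-\Gamma+r(\mathbb B\cap M)$, where $r>0$. Proposition 1 and Theorem 1 apply with at most $N_*$ values. By claim 1, exactly $N_*$ are used.

3) By (8), a large $r$ gives $R\mathbb B\subset K(T_0/2)$. Apply (15) with $\omega(t)=t$. $\square$

Two cases are worth stating separately.

- If $\Gamma$ has nonempty interior, then $\nu=0$ and $N_*=m+1$, whatever the state dimension and the size of $\Gamma$.
- If $\Gamma=\{0\}$, then $N_*-1$ is the largest geometric multiplicity of an eigenvalue of $A$. In particular, one bit suffices for every cyclic $A$.

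### 4.4 The time margin cannot be removed

It is natural to ask whether Theorem 1 holds with $\omega=0$. It does not, even for a globally stabilizable system with one input. Obstructions of this kind go back to [14], [15]. We give a short example.

**Proposition 3.** *For the unperturbed system*
$$\dot x_1=u,\qquad\dot x_2=x_3,\qquad\dot x_3=-x_2+u,\qquad U=[-1,1],$$
*no finite static quantizer and feedback with values in $U$ satisfy $T_{\mathfrak q}=T_*$ on $\mathbb R^3$.*

**Proof.** Here $e^{-sA}B=(1,-\sin s,\cos s)^\top$. For $0\le a<\pi/2$, let
$$\psi_a(s)=\cos a-\cos s,\qquad u^a=\operatorname{sign}\psi_a\quad\text{on }[0,2\pi].$$
This control steers
$$x^a=-\int_0^{2\pi}e^{-sA}Bu^a(s)\,ds=(4a-2\pi,\ 0,\ 4\sin a)^\top$$
to the origin, so $T_*(x^a)\le2\pi$. The function $\psi_a$ is a linear combination of the components of $e^{-sA}B$. Hence any admissible $u$ steering $x^a$ to $0$ at time $2\pi$ satisfies $\int_0^{2\pi}\psi_au=\int_0^{2\pi}|\psi_a|$. This forces $u=u^a$ almost everywhere.

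Suppose that $T_{\mathfrak q}=T_*$. Then every Filippov solution from $x^a$ uses the control $u^a$. For $a>0$, this control equals $-1$ on $[0,a)$, and the closed graph of $F$ gives $-1\in F(x^a)$. Letting $a\to0$ gives $-1\in F(x^0)$. Since $u^0=1$ almost everywhere, we also have $1\in F(x^0)$.

By convexity, $0\in F(x^0)$. But $Ax^0=0$, so $x(t)\equiv x^0=(-2\pi,0,0)^\top$ is a Filippov solution. Thus $T_{\mathfrak q}(x^0)=\infty$, a contradiction. $\square$

This system is controllable and has eigenvalues $0,\pm i$. Theorem 1 stabilizes it globally with two seeds and any margin $\omega\in\mathcal K$.

## 5 Example

The system simulated in [1] is
$$A=\begin{bmatrix}0&2&3\\0&0&4\\0&0&0\end{bmatrix},\qquad B=\begin{bmatrix}0\\0\\1.5\end{bmatrix},\qquad|\gamma|\le0.2,$$
and the quantizer displayed there has $512$ seeds. Theorem 2 gives $N_*=2$.

Take $\mathcal U=\{-c,c\}$ with any $c>0.2$. Formula (7) becomes
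$$h(T,p)=(c-0.2)\int_0^T\big|(6s^2-4.5s)p_1-6s\,p_2+1.5\,p_3\big|\,ds .$$
The symmetry (16) holds, so Corollary 2 applies. The one-bit law is $u=c$ where $\partial V/\partial x_3<0$, and $u=-c$ elsewhere. It is globally finite-time stabilizing for every admissible perturbation. Its settling time is at most $1+\eta$ times the minimum time of the unperturbed system under the constraint $|u|\le c-0.2$. By Proposition 1 and (3), no controller bounded by $c$ can guarantee less than that minimum time.

## 6 Conclusion

Under Assumption 1, a finite static quantizer attains the largest possible domain of finite-time stabilization and approaches the optimal guaranteed time as closely as desired. Exact time optimality is impossible in general. The least number of seeds is $1+\ell+\nu$.

Three limitations remain. First, Theorem 1 does not cover sets of values for which $T_*$ is discontinuous at the origin, although Theorem 2 shows that such sets cannot reduce the number of seeds. Second, $h$ is explicit when $\Gamma=-\kappa U$, but in general it must be computed from a linear differential game. Third, as in [1], the solutions may slide, so the results bound the number of symbols and not the rate at which they switch.
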